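\documentclass[10pt]{amsart}

\usepackage[a4paper,top=3cm,bottom=4cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\phi}
\newcommand{\po}{\phi^\circ}
\newcommand{\pso}{\psi^\circ}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ND}{\mathfrak{D}}
\newcommand{\divr}{\mathfrak{Div}^{r}}
\newcommand{\divk}{\mathfrak{Div}^{r_k}}
\newcommand{\Kto}{\overset{\mathscr K}{\longrightarrow}}
\newcommand{\hz}{\widehat z}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
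\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Localisation of anisotropic Minkowski flows]{Anisotropic Minkowski flows: a short proof of the localisation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anastasi, Cagnetti and Morini have shown that, as the interaction radius tends to zero, variational weak superflows of the anisotropic Minkowski flow subconverge to weak superflows of the local anisotropic, possibly crystalline, curvature motion. We give a short and self-contained proof of this theorem, which uses no barriers and no comparison principle. The curvature bound for the minimising movement scheme is obtained by comparing a set with two of its dilations, and compactness in time is obtained by mollifying the equation. A single passage to the limit then covers both weak superflows and discrete evolutions, with no relation required between the time step and the radius.
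\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\p$ and $\psi$ be two norms on $\R^N$, called the anisotropy and the mobility. The associated motion by mean curvature is
\begin{equation}\label{local}
V=-\psi(\nu)H^\p,
\end{equation}
where $V$ is the normal velocity and $H^\p$ is the first variation of the perimeter $\int_{\pa E}\p(\nu)\,d\mathcal H^{N-1}$. For non-smooth $\p$, the law \eqref{local} is interpreted in \cite{CMP17,CMNP19} as a distributional inequality $\pa_td\ge\Div z$. Here $d$ is the distance from the evolving set, as in \cite{S93}, and $z\in\pa\p(\nabla d)$ is a Cahn-Hoffman field.

A nonlocal counterpart of this perimeter, at a scale $r>0$, is the Minkowski-type energy
\[
\mathrm{Per}^\p_r(E)=\frac1{2r}\int_{\R^N}\osc_{W_r(w)}\chi_E\,dw,
\]
where $W_r(w)$ is the Wulff shape of $\p$ with centre $w$ and radius $r$. Energies of this kind are used in image processing and in adversarial learning \cite{BKLMP,BLS24}. Denoting the first variation by $\mathcal K^\p_r$, one is led to the Minkowski flow
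\begin{equation}\label{nonlocal}
V=-\psi(\nu)\mathcal K^\p_r .
\end{equation}
A distributional theory of \eqref{nonlocal}, with measure-valued Cahn-Hoffman fields, was set up in \cite{CMR26} for the Euclidean norm and in \cite{ACM26} for general norms. The latter paper also proves a localisation theorem \cite[Theorem~5.1]{ACM26}: as $r\searrow0$, variational weak superflows of \eqref{nonlocal} subconverge to weak superflows of \eqref{local}. Earlier results of this type concern a regularised Minkowski flow \cite{CMP12,CDNP21}, and discrete schemes whose interaction range vanishes with the time step \cite{BLS24,CDGM26}.

The proof in \cite{ACM26}, the only one known to us, draws on most of the theory at fixed scale. It uses a comparison principle for the generalised ROF problem, an explicit barrier built in two different regimes, the discrete evolution of $\p$- and $\psi$-Wulff shapes, the convergence of the scheme for fixed $r$, and the comparison principle for weak flows. It also imports a Helly-type theorem from \cite{CMP17} and a $\Gamma$-liminf inequality from \cite{CLL14}.

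The aim of this paper is to prove the localisation theorem, in its full generality, without any of these tools. The proof starts from the definitions and uses only standard real analysis. The well-posedness of \eqref{nonlocal} at fixed scale is neither used nor reproved.

\medskip

Let us describe the argument. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:flow} contains the two estimates that replace the barriers. The first is Lemma~\ref{dilation}. If $z$ is any generalised Cahn-Hoffman field for a function $u$, and $A$ is the intersection of a superlevel set of $u$ with a Wulff shape of radius $R>r$, then
\[
\divr z(A)\le\frac{2^{N-1}}R\,|A|.
\]
Indeed, the measures $z_w$ are concentrated on maximum and minimum points of $u$, and this bounds $2r\,\divr z(A)$ by the difference of the volumes of two dilations of $A$. The curvature bound for the scheme follows at once. The lemma is a nonlocal version of the classical calibration of a Wulff shape by the field $w/R$. That field enters the barriers of \cite{CMP17}, and radial maps are also used in those of \cite{ACM26}. Here no second solution is constructed, and the dilations are applied to the given one.

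The second estimate, Lemma~\ref{time}, is a one-sided H\"older bound in time for the distance function. For the local flow such a bound is proved in \cite[Lemma~3.2]{CMP17} by comparison with an explicit solution. We obtain it instead by Kruzhkov's device \cite{Kru69} of testing the equation with a mollifier. This needs only the Lipschitz bound in space and the mass bound on $z$, so it applies equally to weak superflows and to discrete evolutions.

In Section~\ref{sec:asymptotic} we pass to the limit. A variational superflow is replaced by a nearby discrete evolution, so that no limit at fixed $r$ has to be analysed. Two ideas in this section are taken from \cite[Section~5]{ACM26}: the local field is the weak limit of the first moments of the nonlocal ones, and it is identified by compensated compactness, in the manner of \cite{CMP17}. In place of the $\Gamma$-liminf inequality we bound the oscillation from below by one difference quotient.

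\section{Preliminaries}\label{sec:prelim}

We write $\po$ and $\pso$ for the polar norms, and set
\[
W_R(w):=\{\po(\cdot-w)\le R\},\qquad W_R:=W_R(0),\qquad B_R(w):=\{\pso(\cdot-w)\le R\}.
\]
Then $\p(\nu)=\max_{\xi\in W_1}\xi\cdot\nu$ and
\begin{equation}\label{subdiff}
\pa\p(\nu)=\{\xi\in W_1:\ \xi\cdot\nu\ge\p(\nu)\}.
\end{equation}
Distances and Lipschitz constants always refer to $\pso$, and $\dist(\cdot,\emptyset)=+\infty$. The letter $C$ denotes constants depending only on $N$, $\p$ and $\psi$. As in \cite{CMNP19}, we say that $\psi$ is \emph{$\p$-regular} if there is $\e_0\in(0,1)$ such that every point of $\pa B_1(0)$ lies in a translate of $W_{\e_0}$ contained in $B_1(0)$.

We fix a non-negative $\rho\in C_c^\infty(\R^N)$ with integral one and support in $B_1(0)$. We set $\rho_\e:=\e^{-N}\rho(\cdot/\e)$ and $f_\e:=\rho_\e*f$, the convolution acting in space only. If $f$ is $1$-Lipschitz, then $|f_\e-f|\le\e$.

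Closed sets $F_k$ converge to $F$ in the Kuratowski sense, $F_k\Kto F$, if $F$ contains all cluster points of sequences $x_k\in F_k$ and each point of $F$ is the limit of such a sequence. This amounts to the pointwise, or locally uniform, convergence of the distance functions. The convergence is metrisable, and every sequence has a convergent subsequence, the empty set being allowed as a limit.

For $F\subset\R^N\times[0,+\infty)$ with closed time slices $F(t)$ we put
\[
\begin{gathered}
d_F(w,t):=\dist(w,F(t)),\qquad T_F:=\inf\{t>0:\ F(s)=\emptyset\text{ for all }s\ge t\},\\
\Om_F:=\big(\R^N\times(0,T_F)\big)\setminus F .
\end{gathered}
\]
If $F$ is closed, then $d_F$ is lower semicontinuous and $\Om_F$ is open. Interiors and complements of space-time sets are relative to $\R^N\times[0,+\infty)$.

\begin{definition}[\cite{CMP17,CMNP19}]\label{def:local}
Let $E^0\subset\R^N$ be closed. A closed set $E\subset\R^N\times[0,+\infty)$ is a \emph{weak superflow of \eqref{local}} with initial datum $E^0$ if
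\begin{itemize}
\item[(a)] $E(0)\subset E^0$;
\item[(b)] $E(s)\Kto E(t)$ as $s\nearrow t$, for each $t>0$;
\item[(c)] $E(s)=\emptyset$ implies $E(t)=\emptyset$ for $t>s$;
\item[(d)] there is $z\in L^\infty(\R^N\times(0,T_E);\R^N)$ such that $z\in\pa\p(\nabla d_E)$ a.e., $\pa_td_E\ge\Div z$ in $\mathcal D'(\Om_E)$, and $\Div z$ is a Radon measure in $\Om_E$ with $(\Div z)^+\in L^\infty(\Om_E\cap\{d_E\ge\de\})$ for each $\de>0$.
\end{itemize}
An open set $A$ is a \emph{weak subflow} with initial datum $E^0$ if $A^c$ is a weak superflow with initial datum $\R^N\setminus\Int E^0$.
\end{definition}

\section{The Minkowski-type flow}\label{sec:flow}

\subsection{The generalised ROF problem}

A \emph{field at scale $r$} is a weakly measurable family $z=(z_w)_{w\in\R^N}$ of positive measures on $W_r\times W_r$, each of mass at most one. For a locally bounded Borel function $f$ we set
\[
D_zf(w):=\frac1{2r}\int\big(f(w+x)-f(w+y)\big)\,dz_w(x,y).
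\]
The nonlocal divergence of $z$ is the Radon measure given by
\begin{equation}\label{div}
\int f\,d(\divr z)=-\int_{\R^N}D_zf\,dw .
\end{equation}
It is the difference of the images of $\frac1{2r}dz_w\,dw$ under the maps $w+y$ and $w+x$. Hence \eqref{div} holds for all bounded Borel $f$ with compact support. We call $z$ a \emph{generalised Cahn-Hoffman field} for a Lipschitz function $u$ if
\begin{equation}\label{CH}
D_zu(w)=\frac1{2r}\osc_{W_r(w)}u\qquad\text{for a.e. }w .
\end{equation}
For time-dependent fields $z_{(w,t)}$, the operator $D_z$ acts at each fixed time and \eqref{div} is also integrated in $t$.

If $\e\ge r$, the function $D_z[\rho_\e(w-\cdot)]$ is bounded by $C\e^{-N-1}$ and vanishes outside a set of measure $C\e^N$. Thus, for every field $z$,
\begin{equation}\label{moll}
\big\|D_z[\rho_\e(w-\cdot)]\big\|_{L^1(\R^N)}\le\frac C\e\qquad\text{for all }w\in\R^N,\ \e\ge r .
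\end{equation}

\begin{lemma}\label{dilation}
Let $z$ be a generalised Cahn-Hoffman field for $u$ at scale $r$. Let $W$ be a translate of $W_R$ with $R>r$, let $a\in\R$, and set $A:=W\cap\{u>a\}$. Then
\[
\divr z(A)\le\frac{2^{N-1}}{R}\,|A|.
\]
\end{lemma}

\begin{proof}
We may assume that $W=W_R$. Adding to $z_w$ a multiple of the Dirac mass at $(0,0)$ does not change $D_z$, so we may also assume that each $z_w$ has mass one. Then \eqref{CH} says that, for a.e.\ $w$ and $z_w$-a.e.\ $(x,y)$,
\[
u(w+x)=\max_{W_r(w)}u,\qquad u(w+y)=\min_{W_r(w)}u .
\]
Set $\theta:=r/R$. We claim that, for such $w,x,y$,
\begin{equation}\label{two dilations}
\chi_A(w+y)\le\chi_{(1+\theta)A}(w),\qquad \chi_A(w+x)\ge\chi_{(1-\theta)A}(w).
\end{equation}
If $w+y\in A$, then $\po(w)\le R+r$, so the point $p:=w/(1+\theta)$ lies in $W$. Moreover $\po(p-w)=\theta\po(p)\le r$. Hence $u(p)\ge u(w+y)>a$, and $p\in A$.

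If $q:=w/(1-\theta)\in A$, then $\po(w)\le R-r$, so $w+x\in W$. Moreover $\po(q-w)=\theta\po(q)\le r$. Hence $u(w+x)\ge u(q)>a$, and $w+x\in A$. This proves \eqref{two dilations}.

Taking $f=\chi_A$ in \eqref{div}, we obtain
\[
\divr z(A)\le\frac{(1+\theta)^N-(1-\theta)^N}{2r}\,|A|\le\frac{2^N\theta}{2r}\,|A|=\frac{2^{N-1}}R\,|A| .\qedhere
\]
\end{proof}

We apply this to the Euler-Lagrange equation of the generalised ROF problem with time step $h>0$, that is,
\begin{equation}\label{ROF}
u-h\,\divr z=g,\qquad z\text{ a generalised Cahn-Hoffman field for }u\text{ at scale }r .
\end{equation}

\begin{proposition}\label{one step}
Let $(u,z)$ solve \eqref{ROF}, with $u$ and $g$ both $1$-Lipschitz. Then
\begin{equation}\label{close}
|u-g|\le C(r+\sqrt h)\qquad\text{in }\R^N .
\end{equation}
If in addition $\psi$ is $\p$-regular and $g^+$ is the distance from a nonempty closed set, then
\begin{equation}\label{curv}
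\divr z=\frac{u-g}h\le\frac{2^{N-1}}{\e_0\,g}\qquad\text{in }\{g>r/\e_0\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{ROF} and \eqref{moll}, $|u_\e-g_\e|\le Ch/\e$ for $\e\ge r$. Hence $|u-g|\le2\e+Ch/\e$, and the choice $\e=r+\sqrt h$ gives \eqref{close}.

Now let $S:=g(w)>r/\e_0$, and let $p$ be a point of $\{g\le0\}$ nearest to $w$. Then $w\in\pa B_S(p)$, and $g\le S$ on $B_S(p)$. By $\p$-regularity there is a translate $W$ of $W_{\e_0S}$ with $w\in W\subset B_S(p)$. Set $\lambda:=2^{N-1}/(\e_0S)$ and $A:=W\cap\{u>S+\lambda h\}$. The function $u-g-\lambda h$ is positive on $A$, while Lemma~\ref{dilation} gives
\[
\int_A(u-g-\lambda h)=h\big(\divr z(A)-\lambda|A|\big)\le0 .
\]
So $|A|=0$. Being relatively open in the convex body $W$, the set $A$ is empty. In particular $u(w)\le g(w)+\lambda h$.
\end{proof}

\subsection{Weak formulation of the flow}

The next definition is \cite[Definition~4.12]{ACM26}.

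\begin{definition}\label{def:nonlocal}
Let $E^0\subset\R^N$ be closed. A closed set $E\subset\R^N\times[0,+\infty)$ is a \emph{weak superflow at scale $r$}, that is, of \eqref{nonlocal}, with initial datum $E^0$ if
\begin{itemize}
\item[(a)] $E(0)\subset E^0$;
\item[(b)] for each $\de>0$ there is $\tau>0$ such that $E(s)\subset E(t)+W_\de$ whenever $0\le t<s<t+\tau$;
\item[(c)] $E(s)\Kto E(t)$ as $s\nearrow t$, for each $t>0$;
\item[(d)] there is a time-dependent field $z$ at scale $r$ which is a generalised Cahn-Hoffman field for $d_E(\cdot,t)$ for a.e.\ $t\in(0,T_E)$, such that $\pa_td_E\ge\divr z$ as measures in $\Om_E$ and $(\divr z)^+\in L^\infty(\Om_E\cap\{d_E\ge\de\})$ for each $\de>0$.
\end{itemize}
Weak subflows at scale $r$ are defined by complementation, as in Definition~\ref{def:local}.
\end{definition}

Iterating (b), we see that if $E(t)\ne\emptyset$, then $d_E(w,\cdot)$ is bounded on $[0,t]$ for each $w$. In particular, $E(t)\ne\emptyset$ for all $t<T_E$.

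\subsection{Minimising movements}\label{sec:mm}

We recall the scheme of \cite[Section~4.3]{ACM26}, a nonlocal version of those in \cite{ATW,Chambolle}. Fix $r,h>0$ and set $E_h^0:=E^0$. If $E_h^n$ is $\emptyset$ or $\R^N$, put $E_h^{n+1}:=E_h^n$. Otherwise let
\[
g^n:=\dist(\cdot,E_h^n)-\dist(\cdot,\R^N\setminus E_h^n),
\]
choose a solution $(u^n,z^n)$ of \eqref{ROF} with datum $g^n$ and with $u^n$ $1$-Lipschitz, and put $E_h^{n+1}:=\{u^n\le0\}$. Such a solution exists by \cite[Theorem~4.3]{ACM26}; we shall not need this fact, as the evolutions are given in our hypotheses. The \emph{discrete evolution} $E_h$ is the space-time set with slices $E_h(t):=E_h^{[t/h]}$.

\begin{definition}\label{def:variational}
A weak superflow $E$ at scale $r$ is \emph{variational} if $\overline{E_{h_l}}\Kto E$ for some discrete evolutions starting from its initial datum, with $h_l\searrow0$. A weak subflow $A$ is \emph{variational} if $(\Int E_{h_l})^c\Kto A^c$ for some such sequence.
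\end{definition}

Only a few properties of the scheme will be used. We call $F$ a \emph{discrete superflow}, with scale $r$ and step $h$, if $F(t)=F^{[t/h]}$ for closed sets $F^n$ with the following two properties. First, $F^n=\emptyset$ implies $F^{n+1}=\emptyset$. Second, if $F^n\ne\emptyset,\R^N$, there are $1$-Lipschitz functions $u^n,g^n$ and a field $z^n$ satisfying \eqref{ROF} and
\begin{equation}\label{discrete}
(g^n)^+=\dist(\cdot,F^n),\qquad F^{n+1}\subset\{u^n\le0\}.
\end{equation}
Clearly $E_h$ is a discrete superflow. The sets $F^n:=\overline{\R^N\setminus E_h^n}$ form another one, with $\overline F=(\Int E_h)^c$. To see this, change the signs of $u^n$ and $g^n$ and exchange the two variables of $z^n_w$.

\subsection{Estimates for the distance function}\label{sec:common}

We now treat the two kinds of superflow together. Let $F$ be a weak or a discrete superflow at scale $r$, and let $d:=d_F$.

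If $F$ is a weak superflow, we set $h:=0$ and $u:=d$, and we take $z$ from Definition~\ref{def:nonlocal}. If $F$ is discrete, we set $u(\cdot,t):=u^{[t/h]}$ and $z_{(w,t)}:=z_w^{[t/h]}$, with $u=0$ and $z=0$ when $F(t)$ is $\emptyset$ or $\R^N$. We write
\[
\sigma:=r+\sqrt h,\qquad \pa_t^hf:=\frac{f(\cdot,\cdot+h)-f}h\quad\text{if }h>0,\qquad\pa_t^0:=\pa_t .
\]
In both cases $z$ is a generalised Cahn-Hoffman field for $u(\cdot,t)$ for a.e.\ $t\in(0,T_F)$, and
\begin{equation}\label{common}
|u-d|\le C\sigma,\qquad \pa_t^hd\ge\divr z\qquad\text{in }\Om_F .
\end{equation}
For $h=0$ there is nothing to prove. For $h>0$, \eqref{discrete} gives $g^n=\dist(\cdot,F^n)$ outside $F^n$ and, since $u^n$ is $1$-Lipschitz, $u^n\le\dist(\cdot,F^{n+1})$. Thus \eqref{common} follows from \eqref{close} and \eqref{ROF}.

\begin{lemma}\label{time}
For every $w\in\R^N$ and $0\le s\le t$,
\[
d(w,s)\le d(w,t)+C\big(\sigma+\sqrt{t-s}\big).
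\]
\end{lemma}

\begin{proof}
We may assume that $F(t)\neq\emptyset$. Set $\e:=\sigma+\sqrt{t-s}$ and $m(\tau):=d_\e(w,\tau)$ for $\tau\in[s,t]$, so that $|m-d(w,\cdot)|\le\e$. If $h=0$, the bounded function $m$ is lower semicontinuous because $F$ is closed, and left continuous by Definition~\ref{def:nonlocal}(c). If $h>0$, it is a right continuous step function. In either case we can define $t'$ as the first time in $[s,t]$ at which $m\le2\e$, with $t':=t$ if there is none.

For $\tau\in(s,t')$ we have $d(w,\tau)>\e$. Hence $B_\e(w)\times(s,t')\subset\Om_F$. Testing \eqref{common} with $\rho_\e(w-\cdot)$ and using \eqref{moll}, we find that $\pa_t^hm\ge-C/\e$ in $(s,t')$. It follows that
\[
m(s)\le m(t')+\frac C\e\,(t'-s+h).
\]
For $h>0$ this is obtained by summing over the time steps. For $h=0$, the function $m(\tau)+C\tau/\e$ has non-negative distributional derivative and is left continuous. It is therefore non-decreasing on $(s,t']$, and also on $[s,t']$ by lower semicontinuity.

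Since $m(t')\le\max\{2\e,m(t)\}\le d(w,t)+2\e$ and $t'-s+h\le\e^2$, we conclude that $d(w,s)\le d(w,t)+C\e$.
\end{proof}

\section{Asymptotic behaviour as $r\to0^+$}\label{sec:asymptotic}

Let $(E_r)_{r>0}$ be a family of weak superflows, with $E_r$ at scale $r$ and with associated fields $z^r$. Following \cite{ACM26}, we say that it satisfies \emph{condition $(\ND)$} if for each $\de>0$ there is $c_\de>0$ such that, for all sufficiently small $r$,
\[
\divr z^r\le c_\de\qquad\text{as measures on }\Om_{E_r}\cap\{d_{E_r}\ge\de\}.
\]
We can now state the localisation theorem. It contains \cite[Theorem~5.1]{ACM26}, where $\p$-regularity is assumed in case (ii) as well.

\begin{theorem}\label{main}
Let $E^0\subset\R^N$ be closed and, for each $r>0$, let $E_r$ be a weak superflow at scale $r$ with initial datum $E^0$. Assume that one of the following holds:
\begin{itemize}
\item[(i)] $\psi$ is $\p$-regular and every $E_r$ is variational;
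\item[(ii)] $(E_r)_{r>0}$ satisfies condition $(\ND)$.
\end{itemize}
Then every sequence $r_k\searrow0$ has a subsequence along which $E_{r_k}\Kto E$, where $E$ is a weak superflow of \eqref{local} with initial datum $E^0$.
\end{theorem}

Before the proof we recall how convergence up to fattening follows, as in \cite[Corollary~5.2]{ACM26}. This deduction, unlike the theorem, relies on the local theory. Let $\psi$ be $\p$-regular, let $E^0=\overline{\Int E^0}$, and let $v$ be the level set solution of \eqref{local} starting from the signed distance to $E^0$. By \cite[Theorem~4.8]{CMNP19}, the set $\{v\le0\}$ contains every weak superflow of \eqref{local} with initial datum $E^0$, and $\{v<0\}$ is contained in every weak subflow with that datum.

\begin{corollary}\label{cor}
In this setting, assume the non-fattening condition $\overline{\{v<0\}}=\{v\le0\}$. For each $r>0$, let $A_r\subset E_r$ be a variational subflow and a variational superflow at scale $r$ with initial datum $E^0$. Then $E_r\Kto\{v\le0\}$ as $r\searrow0$.
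\end{corollary}

\begin{proof}
By Theorem~\ref{main} and Remark~\ref{rem} below, any sequence of radii tending to zero has a subsequence along which $E_r\Kto E$ and $A_r^c\Kto A^c$, with $E$ a weak superflow and $A$ a weak subflow of \eqref{local}. The inclusion $A_r\subset E_r$ passes to the limit, so $\{v<0\}\subset A\subset E\subset\{v\le0\}$. As $E$ is closed, $E=\{v\le0\}$.
\end{proof}

We shall reduce both cases of Theorem~\ref{main} to the following hypothesis, which is in force until the end of Proposition~\ref{identification}. The index $k$ marks the objects attached to $F_k$ in Section~\ref{sec:common}, and $D_k:=D_{z_k}$.

\begin{itemize}
\item[(H)] The $F_k$ are weak or discrete superflows with $F_k(0)\subset E^0$, $\sigma_k=r_k+\sqrt{h_k}\to0$ and $\overline{F_k}\Kto E$. For each $\de>0$ there is $c_\de>0$ such that $\divk z_k\le c_\de$ on $\Om_{F_k}\cap\{d_k>\de\}$ for all large $k$.
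\end{itemize}
From now on $d:=d_E$ and $T:=T_E$.

\subsection*{Compactness of the distance functions}

\begin{proposition}\label{compactness}
The set $E$ satisfies {\rm(a)-(c)} of Definition~\ref{def:local}. Moreover:
\begin{itemize}
\item[(1)] if $K\subset\R^N$ is compact and $T'<T$, then $\int_0^{T'}\max_K|d_k(\cdot,t)-d(\cdot,t)|\,dt\to0$;
\item[(2)] every compact subset of $\Om_E\cap\{d>\de\}$ lies in $\Om_{F_k}\cap\{d_k>\de\}$ for all large $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Cluster points of sequences in $F_k$ belong to $E$. Applying this to nearest points, we get
\begin{equation}\label{liminf}
d(w,t)\le\liminf_kd_k(w_k,t_k)\qquad\text{whenever }(w_k,t_k)\to(w,t).
\end{equation}
Conversely, given $(y,t)\in E$, choose $(y_k,t_k)\in F_k$ converging to $(y,t)$. By Lemma~\ref{time},
\begin{equation}\label{upper}
d_k(w,s)\le\pso(w-y_k)+C\big(\sigma_k+\sqrt{t_k-s}\big)\qquad\text{for }w\in\R^N,\ 0\le s\le t_k .
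\end{equation}
For $t=s=0$ and $w=y$ this gives $\dist(y,E^0)\le d_k(y,0)\to0$, which is (a). For $s<t$, we let $k\to\infty$ and minimise over $y\in E(t)$ to find
\begin{equation}\label{limsup}
d(w,s)\le\limsup_kd_k(w,s)\le d(w,t)+C\sqrt{t-s}\qquad\text{for }0\le s<t,
\end{equation}
the second inequality being trivial if $E(t)=\emptyset$. This implies (c). Together with the lower semicontinuity of $d$, it also shows that $d(w,\cdot)$ is left continuous, which is (b).

Let $T'<t<T$. Then $E(t)\neq\emptyset$ by (c). By \eqref{upper}, for large $k$ we have $T_{F_k}>T'$, and the $d_k$ are uniformly bounded on $K\times[0,T']$. In view of \eqref{liminf}, this proves (2).

Finally, fix $w$. By \eqref{limsup}, the function $d(w,\cdot)$ is bounded on $[0,t]$, so $d(w,\cdot+\tau)\to d(w,\cdot)$ in $L^1(0,T')$ as $\tau\searrow0$. Using \eqref{limsup} with the times $s$ and $s+\tau$, we deduce that $\limsup_kd_k(w,s)\le d(w,s)$ for a.e.\ $s\in(0,T')$. By \eqref{liminf}, $d_k(w,s)\to d(w,s)$ for these $s$. We let $w$ range over a countable dense set. As the functions are $1$-Lipschitz in space, the convergence is then uniform on $K$ for a.e.\ $s$, and (1) follows by dominated convergence.
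\end{proof}

\subsection*{Limit of the nonlocal Cahn-Hoffman fields}

We may assume that $T>0$, since otherwise condition (d) of Definition~\ref{def:local} is void. As in \cite{ACM26}, we consider the first moments
\[
\hz_k(w,t):=\frac1{2r_k}\int(x-y)\,d(z_k)_{(w,t)}(x,y)\in W_1,
\]
extended by zero for $t\ge T_{F_k}$. Along a subsequence they converge weakly-$*$ in $L^\infty(\R^N\times(0,T);\R^N)$ to a field $\hz$ with values in $W_1$. If $f(w,t)$ is smooth in $w$, with locally bounded first and second spatial derivatives, Taylor's formula gives $D_kf=\hz_k\cdot\nabla f+O(r_k)$ locally uniformly. Hence
\begin{equation}\label{consistency}
D_kf\overset{*}{\rightharpoonup}\hz\cdot\nabla f\qquad\text{in }L^\infty_{\rm loc}(\R^N\times(0,T)).
\end{equation}

\begin{proposition}\label{inequalities}
In the sense of distributions, $\pa_td\ge\Div\hz$ in $\Om_E$, and $\Div\hz\le c_\de$ in the open set $\Om_E\cap\{d>\de\}$ for each $\de>0$.
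\end{proposition}

\begin{proof}
By \eqref{div} and \eqref{consistency}, $\divk z_k\to\Div\hz$ in $\mathcal D'(\Om_E)$. Moving the time derivative or the difference quotient onto the test function and using Proposition~\ref{compactness}(1), we also have $\pa_t^{h_k}d_k\to\pa_td$ in $\mathcal D'(\Om_E)$. By Proposition~\ref{compactness}(2), the inequalities in \eqref{common} and (H) hold on the support of any admissible test function for large $k$, and so they pass to the limit.
\end{proof}

\begin{proposition}\label{identification}
We have $\hz\in\pa\p(\nabla d)$ a.e.\ in $\R^N\times(0,T)$.
\end{proposition}

\begin{proof}
At a.e.\ point of $E$ we have $\nabla d=0$ and $\hz\in W_1=\pa\p(0)$. It remains to consider $\Om_E$. Let $Q=K\times I\subset\Om_E$ be the product of a closed ball and a compact interval, and let $0\le\eta\in C_c^\infty(\Int Q)$. Choose $\de>0$ with $d>\de$ on $Q$. By (H) and Proposition~\ref{compactness}(2), for large $k$ we have $Q\subset\Om_{F_k}$ and $\divk z_k\le c_\de$ on $Q$. We also take $k$ so large that $Q$ contains the translates of $\supp\eta$ by vectors of $W_{r_k}$.

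\smallskip
\noindent\textit{Step 1.} We claim that, for every bounded Borel function $f$ on $Q$ which is continuous in $w$,
\begin{equation}\label{pairing}
\Big|\iint\eta\,D_kf\Big|\le C_\eta\|f\|_Q,\qquad\text{where }\ \|f\|_Q:=\int_I\max_K|f(\cdot,t)|\,dt
\end{equation}
and $C_\eta$ does not depend on $k$ or $f$. Set $M(t):=\max_K|f(\cdot,t)|$ and $q:=(f+M)\chi_Q$. Then $0\le q\le2M$ on $Q$, and $\eta D_kq=\eta D_kf$. Since $|\eta(w+x,t)-\eta(w,t)|\le Cr_k\|\nabla\eta\|_\infty$ for $x\in W_{r_k}$, we have
\[
|D_k(\eta q)-\eta D_kq|\le C\|\nabla\eta\|_\infty M\chi_Q .
\]
As $\eta q\ge0$, the bound on the divergence gives
\[
-\iint D_k(\eta q)=\int\eta q\,d(\divk z_k)\le2c_\de\|\eta\|_\infty|K|\,\|f\|_Q .
\]
These two estimates yield $\iint\eta D_kf\ge-C_\eta\|f\|_Q$. Replacing $f$ by $-f$ proves \eqref{pairing}.

\smallskip
\noindent\textit{Step 2.} By \eqref{common} and Proposition~\ref{compactness}(1), $\|u_k-d\|_Q\to0$. Fix $\xi\in W_1$. By \eqref{CH},
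\[
D_ku_k(w,t)\ge\frac{u_k(w+r_k\xi,t)-u_k(w-r_k\xi,t)}{2r_k}\qquad\text{a.e.\ in }Q .
\]
We multiply by $\eta$, integrate, and move the difference quotient onto $\eta$. In the limit,
\[
\liminf_k\iint\eta\,D_ku_k\ge-\iint d\;\xi\cdot\nabla\eta=\iint\eta\;\xi\cdot\nabla d .
\]
On the other hand, \eqref{pairing} with $f=u_k-d_\e$ and \eqref{consistency} with $f=d_\e$ give
\[
\limsup_k\iint\eta\,D_ku_k\le\iint\eta\;\hz\cdot\nabla d_\e+C_\eta\|d-d_\e\|_Q .
\]
As $\e\to0$ we have $\|d-d_\e\|_Q\le\e|I|\to0$, and $\nabla d_\e\to\nabla d$ boundedly a.e. Therefore $\iint\eta\,(\hz-\xi)\cdot\nabla d\ge0$. Since $Q$ and $\eta$ are arbitrary, $\hz\cdot\nabla d\ge\xi\cdot\nabla d$ a.e.\ in $\Om_E$. Taking the supremum over a countable dense set of $\xi\in W_1$, we get $\hz\cdot\nabla d\ge\p(\nabla d)$ a.e.\ in $\Om_E$, and \eqref{subdiff} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
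Propositions~\ref{compactness}, \ref{inequalities} and~\ref{identification} show that, under (H), the set $E$ is a weak superflow of \eqref{local} with initial datum $E^0$. Note here that the upper bounds in Proposition~\ref{inequalities} make $\Div\hz$ a Radon measure in $\Om_E$, with $(\Div\hz)^+\le c_{\de/2}$ on $\{d\ge\de\}$.

Given $r_k\searrow0$, extract a subsequence such that $E_{r_k}\Kto E$. In case (ii), hypothesis (H) holds with $F_k:=E_{r_k}$.

In case (i), fix a metric inducing the Kuratowski convergence. By Definition~\ref{def:variational}, there is a discrete evolution $F_k$ starting from $E^0$, with scale $r_k$ and step $h_k\le1/k$, whose closure is at distance at most $1/k$ from $E_{r_k}$. Then $\sigma_k\to0$ and $\overline{F_k}\Kto E$. By \eqref{curv} and \eqref{discrete},
\[
\divk z_k\le\frac{2^{N-1}}{\e_0\de}\qquad\text{on }\Om_{F_k}\cap\{d_k>\de\}
\]
as soon as $r_k\le\e_0\de$. So (H) holds in this case too.
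\end{proof}

\begin{remark}\label{rem}
In case (i) we have only used that $E_r$ is a limit of closures of discrete superflows with vanishing step. By Section~\ref{sec:mm}, the complement of a variational subflow is also such a limit, with initial datum $\R^N\setminus\Int E^0$. Hence the theorem applies to these complements as well. The proof also shows that, for $\p$-regular $\psi$, every Kuratowski limit of closures of discrete evolutions starting from $E^0$, with $r_k\to0$ and $h_k\to0$ at arbitrary rates, is a weak superflow of \eqref{local}.
\end{remark}

\end{document}
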